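\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mb}{\partial_*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\hd}{\hat d}
\newcommand{\hX}{\hat X}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Cay}{\mathrm{Cay}}

\title[Simple Morse local-to-global groups]{Every Morse local-to-global group is a Morse subgroup of a simple one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Morse local-to-global group is a Morse subgroup of a uniformly simple Morse local-to-global group with infinite Morse boundary. The larger group can be taken to have property (T) and no loxodromic element in any action on a hyperbolic space. In fact, groups of this kind arise as quotients of all non-elementary hyperbolic groups. As an application, we obtain a torsion-free simple Kazhdan group with $\sigma$-compact Morse boundary in which every non-trivial element is Morse. The main tool is a small cancellation construction over relatively hyperbolic groups that keeps the Morse boundary $\sigma$-compact in the limit.
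\end{abstract}

\maketitle

\section{Introduction}
The Morse boundary $\mb G$ of a finitely generated group $G$, defined by Cordes \cite{Cor}, collects the directions in which $G$ looks hyperbolic. The mere existence of such directions says little about the algebra of $G$: Olshanskii, Osin and Sapir built a simple group whose non-trivial elements are all Morse and whose proper subgroups are all cyclic \cite{OOS}. The \emph{Morse local-to-global} (MLTG) property of Russell, Spriano and Tran \cite{RST} rules out that example. An MLTG group with infinite Morse boundary contains stable free subgroups, its stable subgroups satisfy combination theorems \cite{RST}, and its Morse geodesics are described by regular languages \cite{CRSZ}. He, Spriano and Zbinden proved that MLTG groups have $\sigma$-compact Morse boundary \cite{HSZ}, and Abbott and Zbinden proved the converse \cite{AZ}.

A central motivation in \cite{HSZ} is to learn how much of the algebra of $G$ can be read from this quasi-isometry invariant, with acylindrically hyperbolic groups as the model. Those groups have many free subgroups, and they also have many quotients: they are SQ-universal \cite{DGO}. The first feature holds for MLTG groups. We show that the second fails as badly as possible, and that no Morse subgroup can restore it. Recall that a non-trivial group is \emph{uniformly simple} if there is $k$ such that, for each $a\neq 1$, every element is a product of at most $k$ conjugates of $a^{\pm1}$. A group has \emph{property (NL)} if none of its isometric actions on hyperbolic spaces has a loxodromic element \cite{BFG}.

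\begin{thmintro}\label{thmA}
For a finitely generated group $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is Morse local-to-global.
\item $P$ is a Morse subgroup of a two-generated, uniformly simple, Morse local-to-global group which has infinite Morse boundary, property (T) and property (NL).
\end{enumerate}
\end{thmintro}

For example, $P$ can be any hyperbolic group, CAT(0) group, mapping class group or closed $3$-manifold group \cite{RST}. To our knowledge, no simple MLTG group with non-empty Morse boundary was previously known.

Theorem~\ref{thmA} follows from a result about quotients. Call a pair $(H,P)$ \emph{admissible} if $H$ is finitely generated, is hyperbolic relative to the infinite proper subgroup $P$, and has no non-trivial finite normal subgroup.

\begin{thmintro}\label{thmB}
Let $(H,P)$ be admissible and suppose that $P$ is Morse local-to-global. There is an epimorphism $H\to G$, injective on $P$ and on any prescribed finite set, with the following properties.
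\begin{enumerate}
\item $G$ is Morse local-to-global, and $\mb G$ is infinite and strongly $\sigma$-compact.
\item $P$ is a Morse subgroup of $G$, and every element of infinite order that is not conjugate into $P$ is Morse.
\item For all $a,b\in G$ with $a\ne1$, the element $b$ is a product of $500$ conjugates of $a$.
\item $G$ has property (NL).
\item Every element of finite order of $G$ is the image of an element of finite order of $H$.
\end{enumerate}
\end{thmintro}

The closest earlier result is due to Abbott and Zbinden \cite{AZ}. Using a specially designed graded presentation, they constructed an MLTG group with a Morse element and property (NL). This gave the first non-elementary MLTG group that is not acylindrically hyperbolic. Their theorems do not address normal subgroups, property (T) or embeddings. Theorem~\ref{thmB} gives these, starts from an arbitrary admissible pair, and controls all elements of the quotient. Uniformly simple groups were constructed by small cancellation in \cite{Mur,Os10}, without control on Morse geodesics.

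The group $G$ is a limit of small cancellation quotients in the sense of Olshanskii \cite{Ols} and Osin \cite{Os10}. Such limits need not be MLTG, because a long relator which is locally Morse is itself a counterexample to the property. Zbinden's work on classical small cancellation groups \cite{Zb} shows that the remedy is to use relators without long Morse subwords. However, when we choose a relator we do not yet know which words will be Morse in the limit. We get around this in three steps.

First, we build relators that are \emph{universal}: every long subword contains approximate copies of all short words. Second, we show that a path in the quotient can be lifted after a small amount of surgery (Lemma~\ref{lem:lift}). This preserves a quantitative form of the Morse property for every set that avoids universal words. It works with a fixed small cancellation constant, as the relators giving uniform simplicity require. Third, a Morse geodesic in the limit misses some word, so it avoids all universal words from some stage on. There are countably many stages, and this gives $\sigma$-compactness.

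\subsection{Applications}
The first application is a counterpart, among MLTG groups, of the example of \cite{OOS}.

\begin{corintro}\label{corC}
Every non-elementary hyperbolic group has a uniformly simple MLTG quotient with infinite Morse boundary and property (NL), in which all elements of infinite order are Morse. Every torsion-free hyperbolic group is a stable subgroup of a torsion-free, uniformly simple, Kazhdan, MLTG group whose non-trivial elements are all Morse.
\end{corintro}

\begin{corintro}\label{corD}
Every countable group embeds in a two-generated, uniformly simple Kazhdan group whose Morse boundary is infinite and $\sigma$-compact.
\end{corintro}

On each of these groups, all quasimorphisms and all conjugation-invariant norms are bounded, by Theorem~\ref{thmB}(3). They contain non-abelian free subgroups, so every non-trivial word $w$ takes a non-trivial value. Hence every element is a product of $500$ values of $w$.

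\subsection{Further questions}
Our groups are not finitely presented, and the surgery argument relies on relative hyperbolicity. We leave the following open.

\begin{ques}
Is there a finitely presented simple MLTG group with non-empty Morse boundary?
\end{ques}

\begin{ques}
Does every finitely generated acylindrically hyperbolic group have a simple MLTG quotient with non-empty Morse boundary?
\end{ques}

\section{Preliminaries}
\textbf{Notation and conventions.} Each group comes with a finite generating set $S$, and its quotients come with the image of $S$. We write $X$ for the Cayley graph, $d$ for its metric and $\Nb_D(Z)$ for the closed $D$-neighbourhood of a set $Z$. Paths are edge paths, and $|q|$ is the length of $q$. A \emph{$\lambda$-path} is a path each of whose subpaths has length at most $\lambda$ times the distance between its endpoints. We write $q^{(r)}$ for the path obtained by deleting $r$ edges from each end of $q$; it is empty if $|q|<2r$.

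\subsection{Morse sets}
As in \cite{HSZ}, a $Q$-quasi-geodesic is a continuous $(Q,Q)$-quasi-isometric embedding of an interval, and a \emph{gauge} is a continuous non-decreasing function $M\colon[1,\infty)\to[0,\infty)$. A set $Z$ is \emph{$M$-Morse} if every $Q$-quasi-geodesic with endpoints in $Z$ lies in $\Nb_{M(Q)}(Z)$. A quasi-geodesic is $M$-Morse if all its subsegments are $M$-Morse sets. An element $g$ is Morse if $n\mapsto g^n$ is a quasi-isometric embedding with Morse image. A subgroup is \emph{stable} if it is Morse and hyperbolic.

We use the following standard facts; see \cite{Cor} and \cite[Section~2]{HSZ}. In each of them the resulting gauge depends only on the gauges and constants in the hypothesis.
\begin{enumerate}[label=(M\arabic*)]
\item A geodesic whose vertex set is Morse is a Morse geodesic. A quasi-geodesic in a bounded neighbourhood of a Morse geodesic is Morse.
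\item Distinct points of the Morse boundary are joined by a geodesic. If three sides of a geodesic quadrilateral, possibly with ideal vertices, are Morse, then so is the fourth.
\item Let $P$ be an undistorted finitely generated subgroup. A geodesic of $\Cay(P)$ that is Morse in $X$ is Morse in $\Cay(P)$. If $P$ is Morse, the converse holds too.
\end{enumerate}

The next lemma is a well-known closest point argument.

\begin{lem}\label{lem:middle}
Let $Z$ be an $M$-Morse set of vertices and let $\lambda,D\geq1$ be integers. If $p$ is a $\lambda$-path with endpoints in $\Nb_D(Z)$, then $p^{(4\lambda D)}\subset\Nb_{M(3\lambda)}(Z)$.
\end{lem}
\begin{proof}
We may assume $|p|\geq8\lambda D$. Take $x,x'\in Z$ within $D$ of the two endpoints of $p$, and let $u,u'$ be vertices of $p$ closest to $x,x'$. They are at most $2\lambda D$ edges away from the respective endpoints, so $d(u,u')\geq4D$. Let $q$ be the concatenation of $[x,u]$, the part of $p$ from $u$ to $u'$, and $[u',x']$. It contains $p^{(4\lambda D)}$, so it suffices to show that $q$ is a $3\lambda$-path.

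If $v\in[x,u]$ and $v'$ lies on the middle part, then $d(v,u)\leq d(v,v')$ and $d(u,v')\leq2d(v,v')$. So the subpath between them has length at most $3\lambda d(v,v')$. The other end is symmetric. If $v\in[x,u]$ and $v'\in[u',x']$, the subpath has length at most $\lambda d(u,u')+2D\leq3\lambda(d(u,u')-2D)\leq3\lambda d(v,v')$.
\end{proof}

\begin{lem}\label{lem:badline}
If $X$ is not hyperbolic, then for every gauge $M$ some bi-infinite geodesic of $X$ has a finite subsegment that is not $M$-Morse.
\end{lem}
\begin{proof}
Otherwise all bi-infinite geodesics are $M$-Morse. Every vertex lies on one. Hence any two vertices $x,y$ are the origins of $M$-Morse rays with distinct endpoints in the Morse boundary. The geodesic joining these endpoints is $M$-Morse as well. By (M2), the segment $[x,y]$ is Morse with a gauge independent of $x$ and $y$. Then triangles are uniformly slim by \cite[Lemma~2.2]{Cor}, a contradiction.
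\end{proof}

\subsection{The Morse local-to-global property}
A group is \emph{MLTG} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ with the following property: a map from an interval to $X$, whose restrictions to subintervals of length at most $L$ are $M$-Morse $Q$-quasi-geodesics, is an $M'$-Morse $Q'$-quasi-geodesic. The Morse boundary is \emph{strongly $\sigma$-compact} if there are gauges $M_0\leq M_1\leq\dots$ such that, for every gauge $M$, all $M$-Morse geodesic rays are $M_m$-Morse for some $m=m(M)$.

\begin{thm}[{\cite{HSZ}, \cite[Theorem~1.1]{AZ}}]\label{thm:equiv}
A finitely generated group is MLTG if and only if its Morse boundary is strongly $\sigma$-compact.
\end{thm}

The counting argument of \cite{HSZ} also applies to segments.

\begin{lem}\label{lem:segments}
If $P$ is MLTG, there are gauges $N_0\leq N_1\leq\dots$ such that, for every gauge $M$, all $M$-Morse geodesic segments of $\Cay(P)$ are $N_m$-Morse for some $m=m(M)$.
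\end{lem}
\begin{proof}
Given $M$, let $L$ be an integer scale provided by the MLTG property for $M$ and $Q=1$. Let $\mathcal W$ be the set of labels of $M$-Morse geodesics of length at most $L+2$. The geodesics whose subwords of length at most $L+2$ all lie in $\mathcal W$ are uniformly Morse, and they include all $M$-Morse geodesics. Only countably many pairs $(L,\mathcal W)$ can occur.
\end{proof}

\subsection{Attracting sets}
We need a form of the Morse property in which errors add up. The following is a variant of the recurrence conditions in \cite{DMS,ADT}.

\begin{defn}
Let $Z$ be a set of vertices. For a path $q$, let $v_D(q)$ be the number of vertices of $q$ in $\Nb_D(Z)$, counted with multiplicity. We call $Z$ \emph{$(\theta,D)$-attracting} if every path $q$ between points $x,x'\in Z$ satisfies
\[
d(x,x')\leq\theta|q|+D\,v_D(q).
\]
\end{defn}

\begin{lem}\label{lem:attract}
An $M$-Morse set is $(\theta,D)$-attracting for every $\theta>0$ and some integer $D=D(M,\theta)$. Conversely, a set that is $(\theta,D(\theta))$-attracting for all $\theta>0$ is Morse, with a gauge depending only on the function $D(\cdot)$.
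\end{lem}
\begin{proof}
Let $Z$ be $M$-Morse. By \cite[Theorem~1.4]{ACGH} there is a sublinear function $\rho$, depending only on $M$, such that closest point projections of $u,u'$ to $Z$ are at most $\rho(d(u,Z))$ apart whenever $d(u,u')\leq d(u,Z)$. Choose an integer $h_0\ge1$ with $\rho(h)\leq\theta h$ for $h\geq h_0$.

Walk along $q$ as follows. From a vertex at distance $h\geq h_0$ from $Z$, advance $h$ edges. This is possible because $q$ ends in $Z$, and it moves the projection by at most $\theta h$. From any other vertex, advance one edge. This moves the projection by at most $2h_0$. Summing over the walk proves the first statement with $D=2h_0$.

For the converse, by the usual taming of quasi-geodesics \cite[III.H.1.11]{BH} it suffices to consider paths $q$ with endpoints in $Z$ whose subpaths have length at most $\lambda(t+1)$, where $t$ is the distance between their endpoints. Let $\theta=1/(2\lambda)$ and $D=\lceil D(\theta)\rceil$. Consider a subpath $q'$ that meets $\Nb_D(Z)$ exactly in its endpoints. Extending it to $Z$ by shortest paths gives
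\[
|q'|/\lambda-1-2D\leq\theta(|q'|+2D)+D(2D+2).
\]
This bounds $|q'|$ in terms of $\lambda$ and $D$.
\end{proof}

\subsection{Relatively hyperbolic groups}
Let $(H,P)$ be admissible. The group $P$ is finitely generated \cite{Os06}, and we assume that $S$ contains a generating set of $P$. Let $\hX=\Cay(H,S\cup P)$, with metric $\hd\leq d$ on $H$. Geodesics of $\hX$ are called \emph{relative geodesics}. The $d$-distance to a relative geodesic means the distance to its vertex set. We write $\tau(g)$ and $\hat\tau(g)$ for the stable translation lengths of $g$ in $X$ and $\hX$. Two loxodromic elements are \emph{commensurable} if they have conjugate non-zero powers. We use the following known results.

\begin{enumerate}[label=(R\arabic*)]
\item There is $\delta\geq1$ such that, in a triangle of relative geodesics, each vertex of one side is within $d$-distance $\delta$ of another side \cite[Theorem~3.26]{Os06}. In particular $\hX$ is hyperbolic.
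\item The action on $\hX$ is acylindrical and non-elementary, and every element of infinite order not conjugate into $P$ is loxodromic \cite{Os06,Os16}. Translation lengths of loxodromic elements are bounded away from $0$. A loxodromic element $g$ lies in a unique maximal virtually cyclic subgroup $E(g)$, which is self-normalising. For loxodromic $g,g'$ and $D\geq0$ there is $s$ such that $hE(g)h^{-1}=h'E(g')h'^{-1}$ whenever a subset of $h\gen g$ of $\hd$-diameter at least $s$ lies within $\hd$-distance $D$ of $h'\gen{g'}$; see \cite[Section~6]{DGO}.
\item The vertices of a relative geodesic lie within $d$-distance $A(Q)$ of every $Q$-quasi-geodesic of $X$ with the same endpoints \cite[Lemma~8.8]{Hru}. The subgroup $P$ is almost malnormal, undistorted and Morse, and loxodromic elements are Morse \cite{Os06,DS,DMS}.
\item A subgroup that acts non-elementarily on $\hX$ and normalises no non-trivial finite subgroup of $H$ contains arbitrarily many pairwise non-commensurable loxodromic elements $g$ with $E(g)=\gen g$ \cite[Section~5]{Hul}.
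\end{enumerate}

We also use the usual local-to-global criterion in a hyperbolic space. Consider a concatenation of geodesics whose Gromov products at the break points are at most $c$, and whose pieces are long enough in terms of $c$. It is a quasi-geodesic with constants depending only on $c$ and the space, and the distance between its endpoints is at least the number of pieces. We call such a concatenation a \emph{chain}.

A path in $X$ is \emph{$\kappa$-straight} if it is a $\kappa$-quasi-geodesic of $\hX$.

\begin{lem}\label{lem:fellow}
\begin{enumerate}[label=(\alph*)]
\item Let $\alpha,\alpha'$ be relative geodesics whose endpoints are within $\hd$-distance $D$. Every vertex of $\alpha$ at $\hd$-distance more than $D+2\delta$ from both ends of $\alpha$ is within $d$-distance $2\delta$ of $\alpha'$.
\item A $\kappa$-straight path, a geodesic of $X$ and a relative geodesic with the same endpoints are at $d$-Hausdorff distances bounded in terms of $\kappa$.
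\end{enumerate}
\end{lem}
\begin{proof}
For (a), apply (R1) twice. For (b), call the three paths $p$, $\sigma$ and $\alpha$. The path $p$ is a quasi-geodesic of $X$, so by (R3) each vertex of $\alpha$ is close to a vertex of $p$. By straightness, consecutive vertices of $\alpha$ correspond to vertices that are a bounded number of edges apart on $p$. Hence all of $p$ is close to $\alpha$. By (R3) again, $p$ lies in a bounded neighbourhood of $\sigma$. Since $p$ is connected and joins the endpoints of the geodesic $\sigma$, the reverse inclusion follows.
\end{proof}

The point of the next lemma is that the bound depends on the position along the path, and not on its total length.

\begin{lem}\label{lem:log}
Let $q$ be a path in $X$ with vertices $q(0),q(1),\dots$, and let $v$ be a vertex of a relative geodesic with the same endpoints. There is $s$ with $d(v,q(s))\leq\delta(2\log_2(s+1)+3)$.
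\end{lem}
\begin{proof}
Cut $q$ at the times $1,2,4,\dots$ into pieces $q_0,q_1,\dots$. Splitting these off one at a time and using (R1), we find $k$ such that $v$ is within $d$-distance $(k+1)\delta$ of a relative geodesic joining the ends of $q_k$. Bisecting $q_k$ at most $k$ times, we find a vertex $q(s)$ of $q_k$ with $d(v,q(s))\leq(2k+1)\delta$. Finally, $k\leq\log_2(s+1)+1$.
\end{proof}

\subsection{Small cancellation}
Write $\|W\|$ for the length of a word $W$ over $S\cup P$. Let $\mathcal R$ be a set of such words, closed under inverses and cyclic permutations. A prefix $U$ of $R\in\mathcal R$ is an \emph{$\epsilon$-piece} if there are a prefix $U'$ of some $R'\in\mathcal R$ and words $Y,Y'$ of length at most $\epsilon$ such that $U'=YUY'$ and $YRY^{-1}\neq R'$ in $H$. The following is Osin's version of the Greendlinger lemma, with parameters $\lambda=1/2$, $c=0$ and $\mu=1/100$.

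\begin{lem}[{\cite[Lemma~4.4]{Os10}}]\label{lem:green}
There are $\epsilon$ and $\rho_0$ with the following property. Suppose that the words of $\mathcal R$ are relative geodesics of length at least $\rho_0$, and that $\max\{\|U\|,\|U'\|\}<\|R\|/100$ for every $\epsilon$-piece as above. Let $W$ be a non-empty word representing an element of the normal closure of $\mathcal R$, whose subwords $V$ all satisfy $\|V\|\leq2\hd(1,V)$. Then some subword of $W$ equals $YUY'$ in $H$, where $\|Y\|,\|Y'\|\leq\epsilon$ and $U$ is a prefix of some $R\in\mathcal R$ with $\|U\|>0.87\|R\|$.
\end{lem}

\section{Universal elements}
In this section we produce the elements from which relators will be built. We begin with a lemma on Schottky sets, in the spirit of \cite{AMS,Gou}. It will be applied both to $\hX$ and to a hypothetical action of the limit group.

\begin{lem}\label{lem:schottky}
Let $\Gamma$ act on a hyperbolic geodesic space $Y$ with two independent loxodromic elements, and let $o\in Y$. There is $B$ such that for every $B'$ there is a finite set $T\subset\Gamma$, with $d_Y(o,to)\geq B'$ for all $t\in T$, satisfying the following. To each $z\in\Gamma$ one can assign distinct $f_1,\dots,f_4\in T$ so that, writing $U(z)=f_1zf_2$ and $V(z)=f_3zf_4$:
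\begin{enumerate}[label=(\alph*)]
\item $U(z)$ and $V(z)$ freely generate a free group;
\item a geodesic from $o$ to $U(z_1)\cdots U(z_k)o$ has length at least $k$, and passes within $B$ of $po$ for every prefix $p$ of this product of $3k$ factors.
\end{enumerate}
\end{lem}
\begin{proof}
Write $|g|=d_Y(o,go)$. Gromov products are based at $o$, and $\delta_Y$ is the constant in the four-point inequality. Let $T$ consist of high powers of six pairwise independent loxodromic elements. The twelve points $t^{\pm1}o$ have pairwise Gromov products at most some $c$ that is independent of the powers. Put $c_1=c+\delta_Y$. Any point of $Y$ has Gromov product greater than $c_1$ with at most one of the twelve.

We can therefore choose distinct $f_2,f_4$, and then distinct $f_1,f_3$ among the four remaining elements, so that
\[
(z^{-1}o\cdot f_2o),\quad(z^{-1}o\cdot f_4o),\quad(f_1^{-1}o\cdot zf_2o),\quad(f_3^{-1}o\cdot zf_4o)
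\]
are all at most $c_1$. Then
\begin{equation}\label{eq:aligned}
|U(z)|\geq|f_1|+|z|+|f_2|-4c_1.
\end{equation}
Hence $(U(z)o\cdot f_1o)\geq|f_1|-2c_1$ and $(U(z)^{-1}o\cdot f_2^{-1}o)\geq|f_2|-2c_1$. The same holds for $V(z)$ with $f_3,f_4$. For high powers, two points associated in this way with different members of the twelve have Gromov product at most $c+2\delta_Y$. Thus reduced words in $U(z),V(z)$ define chains, and so do the products $U(z_1)\cdots U(z_k)$. This gives (a). Together with \eqref{eq:aligned}, it gives (b), with $B$ depending only on $c$ and $Y$.
\end{proof}

From now on $(H,P)$ is admissible. A relative geodesic \emph{follows} a set at distance $D$ for time $s$ if it has a subsegment of length at least $s$ within $\hd$-distance $D$ of that set.

\begin{defn}
A relative geodesic $\alpha$ is \emph{$(\ell,C)$-universal} if for every $h\in H$ with $d(1,h)\leq\ell$ there is $y\in H$ with $d(y,\alpha)\leq C$ and $d(yh,\alpha)\leq C$. A loxodromic element $g$ is \emph{$(\ell,C)$-universal} if for every $D$ there is $s$ such that every relative geodesic following a left coset of $\gen g$ at distance $D$ for time $s$ is $(\ell,C)$-universal.
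\end{defn}

It is essential that the constant $C$ below does not depend on $\ell$.

\begin{prop}\label{prop:universal}
There is an integer $C=C(H,P,S)$ such that for every $\ell$ and every finite $F\subset H$ there is $z\in H$ with the following property. Let $f_1,\dots,f_4\in F$ with $f_1\neq f_3$ and $f_2\neq f_4$, and let $\Lambda=\gen{f_1zf_2,f_3zf_4}$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ is freely generated by these two elements;
\item all non-trivial elements of $\Lambda$ are $(\ell,C)$-universal, and $\tau/\hat\tau$ is bounded on them;
\item $\Lambda$ normalises no non-trivial finite subgroup of $H$.
\end{enumerate}
\end{prop}
\begin{proof}
We first find one universal element. Apply Lemma~\ref{lem:schottky} to $\hX$ with $o=1$ and $B'>2(B+2\delta)+2$. Fix a relative geodesic $[1,t]$ for each $t\in T$, and let $C_0$ be $2\delta$ plus the largest $d$-diameter of these. List the ball of radius $\ell$ of $X$ as $h_1,\dots,h_r$, and put $w=U(h_1)\cdots U(h_r)$. This element is loxodromic.

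Let $\alpha$ be a relative geodesic from $w^{-j}$ to $w^j$, where $j\ge 1$. Write $U(h_i)=fh_if'$ with $f,f'\in T$, and let $y=U(h_1)\cdots U(h_{i-1})f$. Then $\alpha$ passes within $\hd$-distance $B$ of $yf^{-1}$, $y$, $yh_i$ and $yh_if'$. Applying Lemma~\ref{lem:fellow}(a) to $yf^{-1}[1,f]$ and $yh_i[1,f']$, we get $d(y,\alpha),d(yh_i,\alpha)\leq C_0$. For large $j$, the vertices of $\alpha$ involved are far from its ends. So another application of Lemma~\ref{lem:fellow}(a) shows that $w$ is $(\ell,C)$-universal for $C=\lceil C_0+2\delta\rceil$.

By (R4) there is a loxodromic $e$, not commensurable with $w$, such that $E(e)=\gen e$ contains no non-trivial element of $FF^{-1}\cup F^{-1}F$. Put $z=e^kw^ke^k$ with $k$ large. A reduced word in the two generators of $\Lambda$ is a product of factors $e^{\pm k}$ and $w^{\pm k}$, separated by elements of a fixed finite set. We claim that the Gromov products at the junctions are bounded independently of $k$. There are three cases.
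\begin{itemize}
\item Between powers of $e$ and $w$, this holds because $e$ and $w$ are not commensurable.
\item Between powers of $e$ of opposite signs, the separating element is $(f_2f_4^{-1})^{\pm1}$ or $(f_1^{-1}f_3)^{\pm1}$, which is not in $E(e)$.
\item Between powers of $e$ of the same sign, it holds because $E(e)$ is cyclic, so no element of $H$ maps one fixed point of $e$ to the other.
\end{itemize}
So for large $k$ reduced words define chains, with constants independent of $k$. Hence the free group of rank two embeds quasi-isometrically in $\hX$. This proves (a) and the bound on $\tau/\hat\tau$.

If $g\in\Lambda$ is non-trivial, then $\gen g$ is at finite Hausdorff distance from a bi-infinite chain of this kind. A relative geodesic that follows a coset of $\gen g$ for long enough has a long middle part at uniformly bounded distance from a translate of the chain. It therefore follows a coset of $\gen w$, at a distance independent of $k$, for a time that tends to infinity with $k$. This proves (b) for large $k$.

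Finally, let $\phi$ belong to a finite subgroup normalised by $\Lambda$. It commutes with a power of $f_1zf_2$, so it fixes both ends of the corresponding chain. Having finite order, it moves each point of the chain by an amount bounded independently of $k$. For large $k$, (R2) shows that $\phi$ is conjugate into $E(e)$. Hence $\phi=1$.
\end{proof}

\begin{defn}
With $C$ as in Proposition~\ref{prop:universal}, a set $Z\subset H$ is \emph{$\ell$-deficient} if no relative geodesic with endpoints in $Z$ is $(\ell,C)$-universal.
\end{defn}

\begin{lem}\label{lem:subgroups}
Let $Z$ be $P$, or the subgroup generated by a loxodromic element. Then $Z$ is $\ell$-deficient for all large $\ell$.
\end{lem}
\begin{proof}
Relative geodesics with endpoints in $Z$ have their vertices in a bounded $d$-neighbourhood of $Z$. This is clear for $P$, and follows from Lemma~\ref{lem:fellow}(b) for cyclic $Z$. If the lemma failed, we would have $H=EZE$ for a finite set $E$. Then $H$ would be a finite union of cosets of subgroups of infinite index, contradicting B.~H.~Neumann's lemma.
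\end{proof}

\section{Small cancellation with universal relators}
This section proves the inductive step of the construction.

\begin{prop}\label{prop:step}
Let $(H,P)$ be admissible. Let $\ell\geq1$ and $\eta>0$, let $F\subset H$ be finite with $|F|\geq2$, and let $a,b\in H$ with $a\neq1$. There are an epimorphism $\pi\colon H\to\bar H$ and an element $z\in H$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\pi$ is injective on $P$ and on the ball of radius $\ell$, and $(\bar H,\pi(P))$ is admissible. Elements of finite order of $\bar H$ are images of elements of finite order.
\item $\pi(b)$ is a product of $500$ conjugates of $\pi(a)$.
\item If $f_1,\dots,f_4\in F$ with $f_1\neq f_3$ and $f_2\neq f_4$, then $\pi(f_1zf_2)$ and $\pi(f_3zf_4)$ satisfy a non-trivial relation.
\item Let $Z\subset H$ be $\ell$-deficient. Then $\pi$ preserves both $d$ and $\hd$ on $Z$. If $Z$ is $(\theta,D)$-attracting with $D\leq\ell$, then $\pi(Z)$ is $(\theta+\eta,D)$-attracting.
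\end{enumerate}
\end{prop}

\subsection{Construction of the relators}
Let $z$ be given by Proposition~\ref{prop:universal}. For each quadruple as in (iii), choose $1000$ elements $g_1,\dots,g_{1000}$ of the corresponding group $\Lambda$. In one of these groups choose a further family $u_1,\dots,u_{500}$. By (R4) and the pigeonhole principle, we can arrange the following.
\begin{itemize}
\item All chosen elements are pairwise non-commensurable, and each of them, say $g$, satisfies $E(g)=\gen g$ and $a\notin E(g)$.
\item Within each family, the ratios $\tau/\hat\tau$ differ by a factor of at most $1.01$.
\end{itemize}
Let $n$ be a large parameter, and write $g^{[n]}=g^{\lceil n/\tau(g)\rceil}$. The relators are
\begin{equation}\label{eq:relators}
g_1^{[n]}\cdots g_{1000}^{[n]}\quad\text{(one for each quadruple)}\qquad\text{and}\qquad b^{-1}\prod_{i=1}^{500}u_i^{[n]}\,a\,(u_i^{-1})^{[n]}.
\end{equation}
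Let $K$ be their normal closure and $\bar H=H/K$. For the rest of the section $n$ is assumed to be large. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$, with all the data above fixed. In particular, the estimates will be uniform over the sets $Z$ in (iv).

Each relator has the form $r=c_1g_1^{[n]}\cdots c_{1000}g_{1000}^{[n]}$, where the $c_i$ and the \emph{entries} $g_i$ do not depend on $n$. We read indices modulo $1000$. Entries in two different positions are commensurable only if they are the entries $g_{2i-1},g_{2i}$ of the last relator.

Fix words over $S$ for the $c_i$ and $g_i$. Reading $r$ periodically gives a bi-infinite path $\mathfrak s_r$ in $X$, passing through the \emph{corners} $y_0=1$ and $y_k=y_{k-1}c_kg_k^{[n]}$ for $k\in\Z$. The subpath from $y_{k-1}$ to $y_k$ is the $k$-th \emph{block}, and $y_kE(g_k)y_k^{-1}$ is its \emph{carrier}. A \emph{string} is a translate $h\mathfrak s_r$. Its carriers are conjugated by $h$, and its \emph{rotation} is $hrh^{-1}\in K$.

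Consecutive carriers are distinct, so the Gromov products at the corners are $O(1)$. Hence strings are $O(1)$-straight. By Lemma~\ref{lem:fellow}(b), corners that are $k\leq1000$ blocks apart are at $d$-distance $kn+o(n)$. In $\hX$, the blocks of $\mathfrak s_r$ have diameters between $\hat n-O(1)$ and $1.01\hat n+O(1)$, where $\hat n=\hat n(r)$ is a positive multiple of $n$. All entries are universal, so we have the following.
\begin{enumerate}[label=($*$)]
\item For every $D$ there is $s$, independent of $n$, such that a relative geodesic following a string at distance $D$ for time $s$ is $(\ell,C)$-universal.
\end{enumerate}

\begin{lem}\label{lem:overlap}
If three consecutive blocks of $h\mathfrak s_r$ lie within $\hd$-distance $O(1)$ of $h'\mathfrak s_{r'}$, then $r=r'$ and $h^{-1}h'\in\gen r$.
\end{lem}
\begin{proof}
Two of the three blocks have indices $2i$ and $2i+1$. Let $y$ be their common corner. The second string has a corner within $\hd$-distance $O(1)$ of $y$. Otherwise one of its blocks would run along both of our blocks for long enough to apply (R2), and they would have the same carrier.

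By (R2), the two blocks at that corner have the same carriers as ours. So their entries are commensurable with $g_{2i}$ and $g_{2i+1}$. This forces $r'=r$, and it forces their indices to be $2i$ and $2i+1$ modulo $1000$. After multiplying $h'$ on the right by a power of $r$, the indices agree exactly. Then $h^{-1}h'$ normalises two distinct carriers of $\mathfrak s_r$. It lies in both, so it is trivial.
\end{proof}

For each relator $r$, choose a shortest word $R$ over $S\cup P$ representing a conjugate of $r$. Let $\mathcal R$ be the set of cyclic permutations of these words and their inverses. They are relative geodesics, and
\[
1000\hat n-O(1)\leq\|R\|\leq1010\hat n+O(1).
\]
A bi-infinite path labelled periodically by a word $R\in\mathcal R$ is an $\|R\|$-local geodesic of $\hX$. So it is at $\hd$-Hausdorff distance $O(1)$ from a string, and the element shifting it by one period is the rotation of that string or its inverse.

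We check that Lemma~\ref{lem:green} applies. Suppose that $U'=YUY'$ for prefixes $U,U'$ of $R,R'\in\mathcal R$, with $\|Y\|,\|Y'\|\leq\epsilon$ and $\max\{\|U\|,\|U'\|\}\geq\|R\|/100$. The periodic paths reading $R$ from $Y$ and $R'$ from $1$ fellow travel in the same direction for time at least $10\hat n-O(1)$. By Lemma~\ref{lem:overlap} their strings have the same rotation. Hence $YRY^{-1}=R'$, and $U$ is not a piece with respect to these data.

\subsection{Algebraic properties of the quotient}
\begin{proof}[Proof of Proposition~\ref{prop:step}(i)--(iii)]
Part (ii) is immediate from \eqref{eq:relators}. Part (iii) holds because each free group $\Lambda$ contains a relator, and relators are non-trivial in $H$. By Lemma~\ref{lem:green}, the least relative length of a non-trivial element of $K$ tends to infinity with $n$. This gives the injectivity statements.

Relative hyperbolicity follows as in \cite[Lemma~5.1]{Os10}; we recall why. Let $W$ be a non-empty word over $S\cup P$ that is trivial in $\bar H$. If a subword $V$ has $\|V\|>2\hd(1,V)$, replace it by a relative geodesic. The relative area used is at most proportional to the length saved. Otherwise, Lemma~\ref{lem:green} provides a subword of length at most $2(\|R\|+2\epsilon)$ that can be shortened using $R$, at a cost bounded independently of $W$. So the relative Dehn function of $(\bar H,\pi(P))$ is linear.

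Let $c$ be a high power of a loxodromic element $e$ with $E(e)=\gen e$, chosen independently of $n$. Elements of $P\cap cPc^{-1}$ move both $1$ and $c$ by at most $1$ in $\hX$. By (R2) they lie in $E(e)$, so $P\cap cPc^{-1}=1$. Since $K$ has no short non-trivial elements, $\pi(P)\cap\pi(cPc^{-1})=1$ too. In particular $\pi(P)$ is proper. A finite normal subgroup of $\bar H$ centralises a finite index subgroup of $\pi(P)$, so it lies in $\pi(P)$ by almost malnormality. It then lies in $\pi(cPc^{-1})$ as well, and is trivial. Thus $(\bar H,\pi(P))$ is admissible.

It remains to consider $\bar g\in\bar H$ of finite order. Choose $g\in H$ of least relative length with $\pi(g)$ conjugate to $\bar g$, and let $W$ be a relative geodesic word for $g$. Suppose that $g$ has infinite order. It is not conjugate into $P$, since $\pi$ is injective on $P$, so it is loxodromic. The periodic path $p$ labelled by $W$ is a quasi-geodesic of $\hX$ with uniform constants. Indeed, it is a $\|W\|$-local geodesic, and for short $W$ we use the lower bound on translation lengths in (R2). Some non-trivial power of $g$ lies in $K$. By Lemma~\ref{lem:green}, $p$ runs within $\hd$-distance $O(1)$ of a path $\alpha$ labelled by more than $0.87$ of a word $R\in\mathcal R$.

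If $\|W\|\leq0.6\|R\|$, then $\alpha$ and $g\alpha$ fellow travel for time at least $0.27\|R\|-O(1)$. Lemma~\ref{lem:overlap} gives $g\in K$, which contradicts minimality. If $\|W\|>0.6\|R\|$, take a subpath of $\alpha$ of length $\lfloor0.55\|R\|\rfloor$. The corresponding subpath of the local geodesic $p$ has length $(0.55+o(1))\|R\|$, so it is labelled by a subword of a cyclic permutation of $W$. In $\bar H$ this subword equals a word of length at most $0.45\|R\|+O(1)$. This again contradicts minimality.
\end{proof}

\subsection{Lifting paths}
Fix an $\ell$-deficient set $Z$ and points $x,x'\in Z$.

\begin{lem}\label{lem:corners}
Let $k\in K\setminus\{1\}$ and let $\alpha$ be a relative geodesic from $x$ to $kx'$. There are corners $y,y'$ of a string, $800$ blocks apart, such that $\alpha$ passes within $d$-distance $O(1)$ of $y$ and then of $y'$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:green}, a relative geodesic from $x$ to $kx$ passes within $\hd$-distance $O(1)$ of $850$ consecutive corners of a string. Each of these corners is within $\hd$-distance $O(1)$ of $\alpha$ or of a relative geodesic from $kx$ to $kx'$. The latter is not universal, as $Z$ is deficient. By ($*$) it is close to at most one corner. So $\alpha$ is $\hd$-close to two corners more than $840$ blocks apart. By Lemma~\ref{lem:fellow}, it is $d$-close to all corners strictly between them.
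\end{proof}

In this situation, let $\omega\in K$ be the rotation of the string or its inverse, chosen so that the corners $y$ and $\omega y'$ are $200$ blocks apart. Then
\[
\hd(x,\omega kx')\leq\hd(x,y)+\hd(y,\omega y')+\hd(y',kx')\leq\hd(x,kx')-800\hat n+202\hat n+O(1)<\hd(x,kx').
\]
Thus the minimum of $\hd(x,kx')$ over $k\in K$ is attained at $k=1$. This shows that $\pi$ preserves $\hd$ on $Z$. We now perform the same operation on arbitrary paths.

\begin{lem}\label{lem:lift}
Let $q$ be a path from $\pi(x)$ to $\pi(x')$ in the Cayley graph of $\bar H$. There is a path $q^*$ from $x$ to $x'$ in $X$ such that, for all $D\leq\ell$,
\[
|q^*|\leq|q|\qquad\text{and}\qquad v_D(q^*)\leq v_D(q)+o(1)|q|.
\]
Here $v_D(q^*)$ refers to $Z$ and $v_D(q)$ refers to $\pi(Z)$. The term $o(1)$ does not depend on $Z$ or $q$.
\end{lem}
\begin{proof}
\emph{One surgery.} Let $p$ be a path in $X$ from $x$ to $kx'$, where $k\in K\setminus\{1\}$. Take $\alpha,y,y',\omega$ as above, and let $v,v'$ be vertices of $\alpha$ at $d$-distance $O(1)$ from $y,y'$. Let $u$ be the first vertex of $p$ such that $v$ is within $d$-distance $\delta$ of some relative geodesic from $x$ to $u$. Let $u'$ be the preceding vertex, or $u'=u$ if there is none. By (R1), $v$ is within $d$-distance $\delta$ of a relative geodesic from $u'$ to $kx'$. The vertex $v'$ lies on $\alpha$ far beyond $v$, so by (R1) it too is within $d$-distance $\delta$ of that relative geodesic.

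Apply Lemma~\ref{lem:log} twice: to $p$ traversed backwards from $u$, and to $p$ traversed forwards from $u'$. We get a vertex $s_1$ steps before $u$ within $O(\log(s_1+2))$ of $y$, and a vertex $s_2$ steps after $u'$ within $O(\log(s_2+2))$ of $y'$. Since $d(y,y')$ is large, so is $s_1+s_2$. Hence these two vertices bound a subpath $p'$ of length $s\geq s_1+s_2-1$. Join the initial vertex of $p'$ to $y$, and $y'$ to the terminal vertex of $p'$, by geodesics of $X$. We call these two geodesics \emph{connectors}. Their total length is $O(\log(s+2))$, so
\[
s+O(\log(s+2))\geq d(y,y')=800n+o(n).
\]
It follows that $s\geq790n$, and that the connectors have $o(1)s$ vertices.

Now replace $p'$ by the first connector, a geodesic of $X$ from $y$ to $\omega y'$, and the $\omega$-translate of the second connector. Translate the remainder of $p$ by $\omega$. We call the inserted geodesic an \emph{arc}. It has length $200n+o(n)$. The new path joins $x$ to $\omega kx'$, and it is shorter than $p$ by at least $s/2$.

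\emph{Iteration.} Start with the lift of $q$ at $x$, and perform surgeries as long as the terminal vertex is not $x'$. Lengths decrease, so we end with a path $q^*$ from $x$ to $x'$ with $|q^*|\leq|q|$. The values of $s$ sum to at most $2|q|$. Hence there are $O(|q|/n)$ surgeries, and all connectors together have $o(1)|q|$ vertices.

The vertices of $q^*$ are of three kinds.
\begin{itemize}
\item Some are $K$-translates of vertices of the original lift, each used at most once. If such a vertex is in $\Nb_D(Z)$, its image is a vertex of $q$ in $\Nb_D(\pi(Z))$. These contribute at most $v_D(q)$.
\item Some come from connectors. These contribute $o(1)|q|$.
\item The others lie on translates of subsegments of arcs. A surgery creates one arc and cuts at most one existing subsegment in two, so there are $O(|q|/n)$ such subsegments.
\end{itemize}
It remains to show that each subsegment has $O(1)$ vertices in $\Nb_\ell(Z)$. By Lemma~\ref{lem:fellow}(b), it is a geodesic of $X$ within $d$-distance $O(1)$ of a string. Suppose two of its vertices at distance $t$ lie in $\Nb_\ell(Z)$. Strings are $O(1)$-straight, so a relative geodesic with endpoints in $Z$ follows that string at distance $O(1)$ for a time that grows linearly with $t$. By ($*$) and deficiency, $t=O(1)$.
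\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}(iv)]
We have seen that $\pi$ preserves $\hd$ on $Z$. The inequality $|q^*|\leq|q|$ shows that it preserves $d$. If $Z$ is $(\theta,D)$-attracting and $D\leq\ell$, then
\[
d(x,x')\leq\theta|q^*|+D\,v_D(q^*)\leq(\theta+o(1))|q|+D\,v_D(q).
\]
For large $n$ the error term is at most $\eta$.
\end{proof}

\section{The limit group is Morse local-to-global}
Let $(H,P)$ be as in Theorem~\ref{thmB}. Fix an integer $\lambda$ such that geodesics of $\Cay(P)$ are $\lambda$-paths in the Cayley graph of $H$. Fix gauges $N_m$ for $P$ as in Lemma~\ref{lem:segments}.

\subsection{Construction of the limit}
In any quotient of $H$ in which $P$ embeds, a \emph{peripheral segment} is a translate of a geodesic segment of $\Cay(P)$. Call a geodesic $\gamma$ of the Cayley graph \emph{$m$-tame} if the following holds for every integer $D\geq1$: whenever a peripheral segment $p$ has its endpoints in $\Nb_D(\gamma)$, the segment $p^{(4\lambda D)}$ is $N_m$-Morse in its copy of $\Cay(P)$. Quotient maps do not increase distances, so lifts of $m$-tame geodesics are $m$-tame geodesics.

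\begin{lem}\label{lem:tame}
Let $H'$ be a quotient of $H$ in which $P$ embeds, with $(H',P)$ admissible. For each $m$, the $m$-tame geodesics of $H'$ are uniformly Morse.
\end{lem}
\begin{proof}
Let $\sigma$ be a finite subsegment of an $m$-tame geodesic, and let $q$ be a $Q$-quasi-geodesic with the same endpoints. Let $\alpha$ be a relative geodesic with these endpoints. By (R3), its vertices are uniformly close to both $\sigma$ and $q$. Replace each edge of $\alpha$ labelled by an element of $P$ by a peripheral segment, and call the resulting path $p$.

By tameness and (M3), these peripheral segments are uniformly Morse in $H'$. So each of them lies uniformly close to both $\sigma$ and $q$, and the same holds for $p$. The path $p$ joins the endpoints of the quasi-geodesic $q$ inside a bounded neighbourhood of $q$. Therefore $q$ lies in a bounded neighbourhood of $p$, and hence of $\sigma$. All bounds depend only on $H'$, $m$ and $Q$.
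\end{proof}

Enumerate $H\times H$ as $(a_j,b_j)_{j\geq0}$. Enumerate $H$ as $w_0,w_1,\dots$, with $w_0$ loxodromic. We use the same letters for images in quotients. We construct admissible pairs $(G_j,P)$ and epimorphisms $H=G_0\to G_1\to\cdots$.

Suppose that $G_j$ has been constructed, with Cayley graph $X_j$. Let $C_j$ be the constant of Proposition~\ref{prop:universal} for $G_j$, and let $A_j$ be the constant $A(1)$ of (R3), rounded up. The \emph{protected subgroups} of $G_j$ are $P$ and those $\gen{w_i}$, $i\leq j$, for which $w_i$ is loxodromic in $G_j$. We make three choices.
\begin{enumerate}
\item Choose $D_j$ such that all protected subgroups and all $j$-tame geodesics of $X_j$ are $(2^{-j},D_j)$-attracting. This is possible by (R3) and Lemmas~\ref{lem:attract} and~\ref{lem:tame}.
\item Choose $\ell_j\geq\max\{D_j,\,2j+8(C_j+A_j)\}$ such that all protected subgroups are $\ell_j$-deficient, and the ball of radius $\ell_j$ contains the prescribed finite set. This is possible by Lemma~\ref{lem:subgroups}.
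\item Let $G_{j+1}$ and $z_j\in G_j$ be given by Proposition~\ref{prop:step} with $\ell=\ell_j$, $\eta=2^{-j}$, $(a,b)=(a_j,b_j)$, and $F$ the ball of radius $j+1$. If $a_j$ is trivial in $G_j$, use any non-trivial element instead.
\end{enumerate}
Let $G$ be the direct limit of the $G_j$, and from now on let $X$ be its Cayley graph.

\begin{lem}\label{lem:limit}
Let $Z\subset G_m$. Suppose that, for every $j\geq m$, the image of $Z$ in $G_j$ is $\ell_j$-deficient and $(2^{-j},D_j)$-attracting. Then $Z$ embeds isometrically in $G$, and its image is $M_m$-Morse for a gauge $M_m$ that does not depend on $Z$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:step}(iv), distances on $Z$ are preserved at each stage, and hence in the limit. Fix $i\geq m$. We have $D_i\leq\ell_j$ for all $j\geq i$, provided the sequence $(\ell_j)$ is chosen increasing, as we may assume. Since $2^{-i}+\sum_{j\geq i}2^{-j}=3\cdot2^{-i}$, the image of $Z$ in $G_j$ is $(3\cdot2^{-i},D_i)$-attracting for all $j\geq i$.

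A path in $X$ with endpoints in the image of $Z$ lifts, for large $j$, to a path in $X_j$ with endpoints in the image of $Z$. Lifting does not increase $v_{D_i}$. So the image of $Z$ in $G$ is $(3\cdot2^{-i},D_i)$-attracting for every $i\geq m$, and Lemma~\ref{lem:attract} applies.
\end{proof}

In particular, $P$ is a Morse subgroup of $G$, and peripheral segments are $\lambda$-paths in $X$.

\begin{prop}\label{prop:sigma}
The Morse boundary of $G$ is strongly $\sigma$-compact.
\end{prop}
\begin{proof}
There is nothing to prove if $G$ is hyperbolic, so assume it is not. Let $\mathcal Z_m$ be the set of $m$-tame geodesics of $X$ whose lifts to $X_j$ are $\ell_j$-deficient for all $j\geq m$. For $j\geq m$ these lifts are $j$-tame. By Lemma~\ref{lem:limit} and (M1), the geodesics in $\mathcal Z_m$ are uniformly Morse. It thus suffices to show that, for each gauge $M$, there is $m$ such that every $M$-Morse geodesic $\gamma$ belongs to $\mathcal Z_m$.

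We start with tameness. Let $p$ be a peripheral segment with endpoints in $\Nb_D(\gamma)$. By Lemma~\ref{lem:middle}, $p^{(4\lambda D)}\subset\Nb_{M(3\lambda)}(\gamma)$. By (M1) and (M3), this segment is Morse in $\Cay(P)$, with a gauge depending only on $M$ and $\lambda$. By Lemma~\ref{lem:segments}, $\gamma$ is $m$-tame for all $m$ that are large in terms of $M$.

We turn to deficiency. By (M1) there is $M'$, depending only on $M$, such that geodesics in $\Nb_{M(3)}(\gamma)$ are $M'$-Morse. By Lemma~\ref{lem:badline} there are a bi-infinite geodesic $\beta$ of $X$ and an integer $t$, depending only on $M'$, such that $\beta[-t,t]$ is not $M'$-Morse. Let $j\geq t$ and $D=C_j+A_j$. Let $h\in G_j$ be represented by the label of $\beta'=\beta[-t-4D,t+4D]$. Its length is at most $2j+8D\leq\ell_j$.

Suppose that a lift of $\gamma$ to $X_j$ is not $\ell_j$-deficient. By (R3), it passes within $D$ of both $y$ and $yh$ for some $y\in G_j$. Projecting to $X$, we find a translate of $\beta'$ with endpoints in $\Nb_D(\gamma)$. By Lemma~\ref{lem:middle}, a translate of $\beta[-t,t]$ lies in $\Nb_{M(3)}(\gamma)$. It is then $M'$-Morse, a contradiction. So the lifts of $\gamma$ are deficient for all $j\geq t$.
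\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thmB}]
The injectivity statements and (5) follow from Proposition~\ref{prop:step}(i). A non-trivial element of $G$ is non-trivial in every $G_j$, so (3) follows from Proposition~\ref{prop:step}(ii). In particular $G$ is an infinite simple group.

We have seen that $P$ is Morse. Suppose that $w_i$ has infinite order in $G$ and is not conjugate into $P$. Then it is loxodromic in every $G_j$, so $\gen{w_i}$ is protected for all $j\geq i$. By Lemma~\ref{lem:limit}, $w_i$ is Morse in $G$. This proves (2).

By Proposition~\ref{prop:sigma} and Theorem~\ref{thm:equiv}, $G$ is MLTG. Each step preserves $\hd$ on the protected subgroups, so by induction $w_0$ is loxodromic in every $G_j$. Hence it is Morse in $G$. If $\mb G$ were finite, the infinite simple group $G$ would fix both endpoints of $\gen{w_0}$. All translates of this Morse quasi-geodesic would then be uniformly close to it, and $G$ would be virtually cyclic. This is impossible, and (1) follows.

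For (4), suppose that $G$ acts on a hyperbolic space with a loxodromic element. If there are no two independent loxodromic elements, a subgroup of index at most two fixes a point at infinity. This subgroup is $G$, and the associated Busemann quasimorphism is unbounded \cite[Section~3]{CCMT}. That contradicts (3).

So Lemma~\ref{lem:schottky} applies, and gives a finite set $T\subset G$. Choose $j$ such that $T$ lies in the ball of radius $j+1$. By the lemma, there are distinct $f_1,\dots,f_4\in T$ such that $f_1z_jf_2$ and $f_3z_jf_4$ freely generate a free subgroup of $G$. The $f_i$ lift to distinct elements of the ball of radius $j+1$ in $G_j$. By Proposition~\ref{prop:step}(iii), the two elements satisfy a non-trivial relation already in $G_{j+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $P$ be a Morse subgroup of an MLTG group $G$. It is undistorted, and a path in $P$ is a Morse quasi-geodesic of $P$ exactly when it is one of $G$, with control on the constants. So $P$ is MLTG, and (2) implies (1).

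Assume (1). A finite subgroup is always Morse, so after replacing a finite $P$ by $P\times\Z$ we may assume that $P$ is infinite. Let $\Gamma$ be a torsion-free non-elementary hyperbolic group with property (T), and let $\Gamma_0\leq\Gamma$ be generated by two non-commensurable non-trivial elements. The group $P*\Gamma$ is hyperbolic relative to $P$, and $\Gamma_0$ is a suitable subgroup in the sense of \cite{Os10}. By \cite[Theorem~2.4]{Os10}, $P*\Gamma$ has a quotient $H$ with the following properties: $P$ embeds in $H$, the group $H$ is hyperbolic relative to $P$, the image of $\Gamma_0$ is suitable and equal to $H$, and elements of finite order lift to elements of finite order.

Suitability implies that $P\neq H$ and that $H$ has no non-trivial finite normal subgroup. So $(H,P)$ is admissible. Being a quotient of both $\Gamma_0$ and $\Gamma$, the group $H$ is two-generated and has property (T). These properties pass to the quotient given by Theorem~\ref{thmB}.
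\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corC} and~\ref{corD}]
Divide a non-elementary hyperbolic group by its maximal finite normal subgroup. The quotient $H$ is hyperbolic relative to $P=E(g)$, for any $g$ of infinite order \cite{DGO}. Apply Theorem~\ref{thmB}. The elements of infinite order of the virtually cyclic Morse subgroup $P$ are Morse, which gives the first statement of Corollary~\ref{corC}.

For the second statement, run the proof of Theorem~\ref{thmA} with $P$ torsion-free and hyperbolic. Then $G$ is torsion-free and $P$ is stable. The non-trivial elements conjugate into $P$ are Morse by (M3), and the other non-trivial elements are Morse by Theorem~\ref{thmB}(2).

Finally, a countable group embeds in an infinite finitely generated group $P_0$. The product $P=P_0\times\Z$ has empty Morse boundary, so it is MLTG. Corollary~\ref{corD} now follows from Theorems~\ref{thmA} and~\ref{thm:equiv}.
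\end{proof}

\end{document}
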